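\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry,enumerate,cite,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\onehalfspacing

\title{\Large Uniquely restricted matchings of maximum and almost maximum size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a matching uniquely restricted if it is determined by the vertices it covers.
Let $\gamma(G)$ be the matching number of a graph $G$
minus the largest size of a uniquely restricted matching in $G$.
Penso, Rautenbach, and Souza showed that $\gamma(G)=0$ can be decided in polynomial time.
We decide it in near-linear expected time once any maximum matching is known,
and we determine how far their theorem extends to positive values of $\gamma$.
For fixed integers $0\leq k\leq \ell$,
the graphs with $\gamma\leq k$ can be distinguished from those with $\gamma>\ell$
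in polynomial time if $\ell\geq 3k$, and this task is NP-hard otherwise.
For bipartite graphs, deciding $\gamma(G)\leq k$ takes polynomial time for every fixed $k$,
and is W[P]-complete for the parameter $k$.
Finally, a largest matching that is not uniquely restricted can be found in polynomial time.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite, simple, and undirected.
We write $\|G\|$ for $|V(G)|+|E(G)|$, and $[k]$ for $\{1,\ldots,k\}$.
The notation $\tilde{O}$ hides polylogarithmic factors.
A {\it Las Vegas algorithm} is a randomized algorithm whose output is always correct.

The set of vertices covered by a matching $M$ is denoted by $V(M)$,
and the two ends of an edge of $M$ are {\it partners}.
The edges of an {\it $M$-alternating} path or cycle lie alternately inside and outside of $M$.
Let $\nu(G)$ be the largest size of a matching in $G$,
and let $\varphi(G)$ be the number of perfect matchings of $G$,
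which is $1$ if $G$ has no vertices.
A {\it near-perfect} matching misses exactly one vertex.
A graph $H$ is {\it factor-critical} if $\varphi(H-h)\geq 1$ for all its vertices $h$.
We call a vertex $h$ with $\varphi(H-h)=1$ an {\it anchor} of $H$.

Following Golumbic, Hirst, and Lewenstein \cite{ghl},
a matching $M$ in $G$ is {\it uniquely restricted} if $\varphi(G[V(M)])=1$,
or, equivalently, if $G$ has no $M$-alternating cycle.
This property is inherited by the subsets of $M$.
Let $\nu_{ur}(G)$ be the largest size of such a matching, and let
$$\gamma(G)=\nu(G)-\nu_{ur}(G).$$

Computing $\nu_{ur}$ is NP-hard even for bipartite graphs \cite{ghl}.
Answering questions from \cite{ghl,lm},
Penso, Rautenbach, and Souza \cite{prs} described the graphs with $\gamma=0$
as well as the graphs all of whose maximum matchings are uniquely restricted,
and deduced that both classes can be recognized in polynomial time.
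Their test for $\gamma(G)=0$ examines up to $|V(G)|$ subgraphs for a unique perfect matching,
so a direct implementation needs quadratic time or more.
For the special case of graphs with a perfect matching,
a near-linear algorithm is due to Gabow, Kaplan, and Tarjan \cite{gkt}.
Chaudhary, Sau, and Zehavi \cite{csz} recently proposed to parameterize $\nu_{ur}$
by its distance from an upper bound,
as had been done for induced matchings \cite{ko}.
We know of no earlier result on deciding $\gamma(G)\leq k$ for a fixed $k\geq 1$.

We strengthen the algorithmic results of \cite{prs} in running time and in scope.
In Section \ref{sec2}, we decide $\gamma(G)=0$ in expected time $\tilde{O}(\|G\|)$
after a single maximum matching computation.
In Section \ref{sec3}, we decide $\gamma(G)\leq k$ for bipartite graphs and every fixed $k$.
For general graphs, this turns out to be NP-complete already for $k=1$.
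Nevertheless, if $\gamma(G)\leq k$, then we can find a uniquely restricted matching
with at least $\nu(G)-3k$ edges in polynomial time,
and, unless ${\rm P}={\rm NP}$, the bound $3k$ is optimal for every $k$.
In Section \ref{sec4}, we extend the second recognition result of \cite{prs}
from maximum matchings to matchings of any prescribed size.

\section{Finding a uniquely restricted maximum matching fast}\label{sec2}

We begin with the known results that we need.
An ordering $p_1q_1,\ldots,p_tq_t$ of a matching in a bipartite graph with partite sets $P$ and $Q$,
where $p_i\in P$ and $q_i\in Q$, is {\it triangular} if $q_i$ and $p_j$ are nonadjacent whenever $i<j$.

\begin{theorem}[Golumbic, Hirst, and Lewenstein \cite{ghl}]\label{tghl}
The uniquely restricted matchings of a bipartite graph are exactly those that have a triangular ordering.
\end{theorem}

\begin{theorem}[Kotzig \cite{k}; Gabow, Kaplan, and Tarjan \cite{gkt}]\label{tgkt}
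For a graph $K$, one can decide in time $\tilde{O}(\|K\|)$ whether $\varphi(K)=1$.
If so, then one obtains in the same time an ordering $e_1,\ldots,e_t$ of the perfect matching of $K$
such that each $e_i$ is a bridge of $K_i=K-V(\{e_1,\ldots,e_{i-1}\})$.
\end{theorem}
The algorithm in \cite{gkt} repeatedly deletes a bridge,
together with its ends if it belongs to the matching.
Deleting a bridge destroys no cycle,
so the order in which the matching edges are found has the stated property.

Let $D(G)$ consist of the vertices missed by at least one maximum matching of $G$,
let $A(G)$ consist of their neighbors outside of $D(G)$,
and let $C(G)$ consist of the remaining vertices.
By the Gallai-Edmonds Structure Theorem \cite{lp},
the components of $G[D(G)]$ are factor-critical,
and every maximum matching of $G$ contains a near-perfect matching of each of them.
Given a matching, one run of Edmonds' search takes time $\tilde{O}(\|G\|)$,
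and either enlarges the matching, or shows that it is maximum and determines $D(G)$ \cite{ga,gt}.

Let $G_B$ be the bipartite graph that joins $a\in A(G)$ to a component $H$ of $G[D(G)]$
whenever $a$ has a neighbor in $H$.
Call its edge $aH$ {\it safe} if $a$ has only one neighbor $h$ in $H$, and $h$ is an anchor of $H$.

\begin{theorem}[Penso, Rautenbach, and Souza \cite{prs}]\label{tprs}
A graph $G$ satisfies $\gamma(G)=0$ exactly if
\begin{enumerate}[(i)]
\item $\varphi(G[C(G)])=1$,
\item $G_B$ has a uniquely restricted matching $M_B$ of safe edges that covers $A(G)$, and
\item every component of $G[D(G)]$ has an anchor.
\end{enumerate}
In this case, a uniquely restricted maximum matching of $G$ is formed by
the perfect matching of $G[C(G)]$,
the edges of $G$ corresponding to $M_B$,
and the perfect matchings of the graphs $H-h$ for the components $H$ of $G[D(G)]$.
Here, $h$ is the end in $H$ of an edge corresponding to $M_B$ if there is one,
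and any anchor of $H$ otherwise.
\end{theorem}
This section proves the following.

\begin{theorem}\label{tfast}
There is a Las Vegas algorithm that, given a graph $G$ and a maximum matching of $G$,
decides in expected time $\tilde{O}(\|G\|)$ whether $\gamma(G)=0$,
and, if so, returns a uniquely restricted maximum matching.
\end{theorem}
The difficulty lies in condition (iii), since we cannot afford to test the vertices one by one.
We first show that a single anchor reveals all others by linear algebra.
We then apply this along an ear decomposition.
For a matrix $T$, let $T[U]$ denote the principal submatrix indexed by $U$.

\begin{lemma}\label{lsolve}
Let $K$ be a graph with $\varphi(K)=1$.
Let $T$ be a skew-symmetric matrix indexed by $V(K)$, over a field of odd characteristic,
such that $T_{uv}\neq 0$ exactly if $uv\in E(K)$.

The matrix $T$ is nonsingular,
and a system $Tz=b$ can be solved with $\tilde{O}(\|K\|)$ time and field operations.
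\end{lemma}
{\it Proof:}
Let $n=|V(K)|$, and let $e_i$ and $K_i$ be as in Theorem \ref{tgkt}.
If $W$ is a union of some of the $e_i$, then the Pfaffian of $T[W]$ has exactly one nonzero term.
Hence $T[W]$, and in particular $T$, is nonsingular.

Let $W_i$ be the vertex set of the component of $K_i$ that contains $e_i=u_iu_i'$.
The bridge $e_i$ splits $W_i$ into sets $U_i\ni u_i$ and $U_i'\ni u_i'$,
where we may assume $|U_i|\leq |U_i'|$.
The components of $K[U_i\setminus\{u_i\}]$ and of $K[U_i'\setminus\{u_i'\}]$
have vertex sets of the form $W_j$ with $j>i$.
The resulting forest of nested sets, with their sizes and sides,
is obtained in near-linear time by inserting $e_t,\ldots,e_1$ into a union-find structure.
If $U_i$ and $U_j$ intersect and $i<j$, then $W_j\subseteq U_i$, and so $|U_j|\leq |U_i|/2$.
Thus, every vertex and every edge lies in $O(\log n)$ of the graphs $K[U_i]$.

As $T[U_i\setminus\{u_i\}]$ is nonsingular,
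there is a unique vector $\kappa_i$ on $U_i$ with entry $1$ at $u_i$
such that $T[U_i]\kappa_i$ vanishes outside of $u_i$.
Skew-symmetry gives $\kappa_i^\top T[U_i]\kappa_i=0$, and therefore $T[U_i]\kappa_i=0$.

Suppose that $\kappa_j$ is known for all $j$ with $W_j\subseteq W_i$.
We solve $T[W_i]z=b$ in four steps, where $u=u_i$ and $u'=u_i'$.
\begin{enumerate}[1.]
\item Combining the equations indexed by $U_i$ with the coefficients $\kappa_i$ gives
$$T_{uu'}z_{u'}=\sum_{v\in U_i}\kappa_i(v)b_v,$$
because $uu'$ is the only edge between $U_i$ and $U_i'$. This determines $z_{u'}$.
\item Substitute $z_{u'}$ into the equations indexed by $U_i'\setminus\{u'\}$.
They split into systems with matrices $T[W_j]$, which we solve recursively.
\item The equation indexed by $u'$ now determines $z_u$.
\item Substitute $z_u$ into the equations indexed by $U_i\setminus\{u\}$, and solve them recursively.
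\end{enumerate}
Apart from the recursive calls, the work is proportional to $|U_i|$
plus the number of edges of $K_i$ at $u$ or $u'$.
Hence, the entire solution takes $O(\|K[W_i]\|\log n)$ operations.

Finally, $\kappa_i$ is obtained by solving systems on the components of $K[U_i\setminus\{u_i\}]$.
We can therefore compute $\kappa_t,\ldots,\kappa_1$, in this order,
with $O\left(\sum_i\|K[U_i]\|\log n\right)=O(\|K\|\log^2 n)$ operations.
$\Box$

\bigskip

\noindent The next proof evaluates the Tutte matrix at a random point,
a technique that goes back to Lov\'{a}sz \cite{lo}.

\begin{lemma}\label{lall}
Given a graph $H$ and an anchor $h$ of $H$,
one can compute in time $\tilde{O}(\|H\|)$ a random set $\Gamma\subseteq V(H)$
that contains all anchors of $H$,
and contains each other vertex with probability at most $1/2$.
\end{lemma}
{\it Proof:}
Let $V(H)=[n]$, and choose a prime $q$ with $2\|H\|<q\leq 4\|H\|$.
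For a vector $t=(t_e)_{e\in E(H)}$ with nonzero entries in $\mathbb{F}_q$,
let $T(t)$ be the skew-symmetric matrix
with the entry $t_{uv}$ in position $(u,v)$ for every edge $uv$ with $u<v$,
and with zeros in the positions that do not correspond to edges.
Let $p_w(t)$ be the Pfaffian of $T(t)[[n]\setminus\{w\}]$.
This polynomial has one term $\pm\prod_{e\in N}t_e$ for each perfect matching $N$ of $H-w$.

Since $n$ is odd, the expansion formula for Pfaffians shows that
$((-1)^wp_w(t))_{w\in [n]}$ lies in the kernel of $T(t)$.
By Lemma \ref{lsolve} applied to $H-h$,
the kernel contains exactly one vector $z(t)$ with $z_h(t)=1$,
and we can compute it in time $\tilde{O}(\|H\|)$.
We have $z_w(t)=(-1)^{w-h}p_w(t)/p_h(t)$.
Let $t^{-1}=(t_e^{-1})_{e\in E(H)}$.
As $p_h$ has only one term,
$$z_w(t)z_w(t^{-1})=p_w(t)p_w(t^{-1}).$$
Choose $t$ uniformly at random, and let $\Gamma$ consist of those $w$ for which this value is $1$.
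Every anchor belongs to $\Gamma$.
If $w$ is not an anchor, then $p_w$ is zero or has at least two terms,
so it is not a unit in the ring of Laurent polynomials over $\mathbb{F}_q$.
Hence, $\left(p_w(t)p_w(t^{-1})-1\right)\prod_e t_e$ is a nonzero polynomial of degree $|E(H)|$.
By the Schwartz-Zippel Lemma \cite{s}, it vanishes with probability at most $|E(H)|/(q-1)\leq 1/2$.
$\Box$

\bigskip

\noindent An {\it odd ear decomposition} of $H$ is a sequence $H_0\subseteq\cdots\subseteq H_s=H$
such that $H_0$ is a single vertex,
and $H_j$ arises from $H_{j-1}$ by adding an {\it ear},
which is a path of odd length with new edges and new internal vertices
whose two ends lie in $H_{j-1}$ and may coincide.
Lov\'{a}sz showed that factor-critical graphs have such decompositions, see \cite{lp}.
The usual construction can be implemented as follows.

\begin{lemma}\label{lear}
Given a factor-critical graph $H$ and a near-perfect matching $M$ of $H$,
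an odd ear decomposition of $H$ can be computed in time $\tilde{O}(\|H\|)$.
\end{lemma}
{\it Proof:}
Run Edmonds' search, with the labels of Gabow \cite{ga}, from the vertex $r$ missed by $M$.
Since $D(H)=V(H)$, it assigns to every vertex $v$
an $M$-alternating path $P(v)$ of even length from $v$ to $r$.
For $v\neq r$ with partner $v'$, this path is formed from earlier ones in one of two ways.
Either it consists of $v$ and $v'$ followed by some $P(x)$.
Or there is an edge $xy$ such that $P(x)$ ends with $P(v')$, whose second vertex is $v$,
and $P(v)$ is the reversed part of $P(x)$ between $x$ and $v$, followed by $P(y)$.
Thus, $P(v)$ arises by a constant number of concatenations, reversals, and splits at known positions.
We store the paths as balanced trees with subtree sizes and reversal bits,
and we copy the modified nodes so that old versions stay intact.
Each of these operations, as well as reading the $i$-th vertex of a path, then takes logarithmic time.

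Let $H_0$ consist of $r$.
We maintain that $S=V(H_{j-1})$ is the union of $\{r\}$ and some edges of $M$.
If $S\neq V(H)$, then take an edge $xy$ with $x\in S$ and $y\notin S$,
and read $P(y)$ up to its first vertex in $S$.
This subpath starts with an edge in $M$ and ends with an edge not in $M$.
Together with $xy$, it forms an ear, and the invariant is preserved.
Once $S=V(H)$, the remaining edges are added as ears of length one.
The total number of vertices that we read is $O(\|H\|)$.
$\Box$

\begin{lemma}\label{lanchor}
There is a Las Vegas algorithm that,
given a factor-critical graph $H$ and a near-perfect matching of $H$,
finds an anchor of $H$, or reports that there is none,
in expected time $\tilde{O}(\|H\|)$.
\end{lemma}
{\it Proof:}
Let $H_0,\ldots,H_s$ be as in Lemma \ref{lear}.
Let the $j$-th ear be $x_0x_1\ldots x_{2\ell+1}$, with ends $x=x_0$ and $y=x_{2\ell+1}$.
Let $\rho_j:V(H_j)\to V(H_{j-1})$ fix the vertices of $H_{j-1}$,
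and map $x_i$ to $x$ for even $i$, and to $y$ for odd $i$.
We claim that
\begin{equation}\label{erec}
\varphi(H_j-w)=\varphi(H_{j-1}-\rho_j(w))+
\begin{cases}
\varphi(H_{j-1}-\{w,x,y\}), & \mbox{if $w\in V(H_{j-1})\setminus\{x,y\}$ and $x\neq y$,}\\
0, & \mbox{otherwise.}
\end{cases}
\end{equation}
Indeed, if $w$ is an internal vertex of the ear,
then the matching edges on the ear are forced,
and $\rho_j(w)$ is the only vertex of $H_{j-1}$ that they cover.
If $w\in V(H_{j-1})$, then the matching edges on the ear are
either $x_1x_2,\ldots,x_{2\ell-1}x_{2\ell}$ or $x_0x_1,\ldots,x_{2\ell}x_{2\ell+1}$,
which gives the two summands.
By (\ref{erec}), every $H_j$ is factor-critical.

Let $\pi_j=\rho_{j+1}\circ\cdots\circ\rho_s$, which maps $V(H)$ to $V(H_j)$,
and let $f_j(v)=\varphi(H_j-\pi_j(v))$.
For a given $j$, the map $\pi_j$ can be computed in linear time.
By (\ref{erec}),
$$1=f_0(v)\leq f_1(v)\leq\cdots\leq f_s(v)=\varphi(H-v).$$
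Let $\tau(v)$ be the smallest $j$ with $f_j(v)\geq 2$, and let $\tau(v)=\infty$ if $v$ is an anchor.
By binary search and Theorem \ref{tgkt}, one value $\tau(v)$ can be found in time $\tilde{O}(\|H\|)$.

The algorithm starts with $Z=V(H)$, and repeats the following round as long as $Z\neq\emptyset$.
\begin{enumerate}[1.]
\item Choose $v\in Z$ uniformly at random, and compute $j=\tau(v)$.
If $j=\infty$, then return $v$.
\item The vertex $h=\pi_{j-1}(v)$ is an anchor of $H_{j-1}$.
Apply Lemma \ref{lall} to $H_{j-1}$ and $h$ to obtain a set $\Gamma$.
\item Let $x$ and $y$ be the ends of the $j$-th ear.
Compute $D'=D(H_{j-1}-\{x,y\})$ if $x\neq y$, and let $D'=\emptyset$ otherwise.
\item Remove from $Z$ all $u$ with $\pi_{j-1}(u)\notin\Gamma$ or $\pi_j(u)\in D'$.
\end{enumerate}
If $x\neq y$, then $H_{j-1}-\{x,y\}$ has a near-perfect matching,
and one is obtained from the perfect matching of $H_{j-1}-h$
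by deleting the edges at $x$ and $y$ and augmenting at most once.
Hence, a round takes time $\tilde{O}(\|H\|)$,
and $D'$ is exactly the set of those $w$ for which the second summand in (\ref{erec}) is positive.

Consequently, a vertex $u$ with $\tau(u)>j$ is not removed,
one with $\tau(u)=j$ is certainly removed,
and one with $\tau(u)<j$ is removed with probability at least $1/2$.
In particular, $Z$ always contains all anchors, so the algorithm is correct.
Regard $Z$ as empty once an anchor is returned.
At least half of the pairs $(u,v)\in Z\times Z$ satisfy $\tau(u)\leq\tau(v)$.
Therefore, every round reduces the expected size of $Z$ by at least a quarter,
and the expected number of rounds is $O(\log |V(H)|+1)$.
$\Box$

\bigskip

\noindent {\it Proof of Theorem \ref{tfast}:}
From the given matching, we obtain $D(G)$, $A(G)$, $C(G)$, $G_B$,
and a near-perfect matching of each component of $G[D(G)]$.
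We check conditions (i) and (iii) of Theorem \ref{tprs}
by Theorem \ref{tgkt} and Lemma \ref{lanchor}, respectively.

By Theorem \ref{tghl}, condition (ii) says that $A(G)$ has an ordering $a_1,\ldots,a_t$
such that each $a_i$ lies on a safe edge $a_iH_i$ with $N_{G_B}(H_i)\subseteq\{a_1,\ldots,a_i\}$.
As in \cite{prs}, we build such an ordering greedily:
whenever some component $H$ has exactly one neighbor $a$ not yet chosen, and $aH$ is safe, we append $a$.
If a valid ordering exists, then this process does not stop early,
because its first vertex not yet chosen can always be appended.
For each $H$, we maintain the number of its neighbors in $G_B$ not yet chosen,
and we inspect $H$ only when this number equals one.
Thus, at most one edge at $H$ is tested for being safe,
which requires one scan of the edges of $G$ leaving $H$ and one application of Theorem \ref{tgkt}.

The components are disjoint, so the total expected time is $\tilde{O}(\|G\|)$.
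The matching itself is assembled as described in Theorem \ref{tprs}.
$\Box$

\bigskip

\noindent A maximum matching can be found deterministically in time
$O(\|G\|\sqrt{|V(G)|})$ \cite{mv}.
The recent preprint \cite{oa} gives a randomized algorithm that runs in time $\|G\|^{1+o(1)}$
and finds one with probability at least $2/3$.
One search verifies its output, so we may repeat it until it succeeds.
The following corollary is the only statement in this paper that depends on \cite{oa}.

\begin{corollary}
A Las Vegas algorithm decides in expected time $\|G\|^{1+o(1)}$
whether a given graph $G$ has a uniquely restricted maximum matching.
\end{corollary}
We do not know whether randomness and the initial matching can be avoided in Theorem \ref{tfast}.
A linear-time algorithm without them would also prove Bartha's conjecture
that a unique perfect matching can be found in linear time, see \cite{lm2}.

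\section{Some almost maximum matching is uniquely restricted}\label{sec3}

For positive values of $\gamma$, bipartite graphs and general graphs behave differently,
and we treat them separately.

\subsection{Bipartite graphs}

\begin{theorem}\label{tbip}
Given a bipartite graph $G$ and an integer $k\geq 0$,
one can decide in time $\|G\|^{k+O(1)}$ whether $\gamma(G)\leq k$,
and, if so, find a uniquely restricted matching of size $\nu_{ur}(G)$.
\end{theorem}
{\it Proof:}
Let $P$ and $Q$ be the partite sets.
By K\H{o}nig's Theorem \cite{lp}, we can find a vertex cover $P_1\cup Q_1$ of size $\nu(G)$,
where $P_1\subseteq P$ and $Q_1\subseteq Q$.
Let $P_2=P\setminus P_1$ and $Q_2=Q\setminus Q_1$, and call the edges between $P_1$ and $Q_1$ {\it inner}.
If a matching $M$ contains $a$ inner edges, and $X=(P_1\cup Q_1)\setminus V(M)$,
then $\nu(G)-|M|=|X|+a$.

We try all choices of a set $X\subseteq P_1\cup Q_1$
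and a sequence $f_1,\ldots,f_a$ of disjoint inner edges of $G-X$ with $|X|+a\leq k$.
There are $\|G\|^{k+O(1)}$ choices.
A triangular ordering of a matching $M$ is {\it compatible} with such a choice
if $X=(P_1\cup Q_1)\setminus V(M)$, and its inner edges are $f_1,\ldots,f_a$ in this order.
By Theorem \ref{tghl}, it suffices to find a compatible ordering in polynomial time whenever one exists.
After deleting $X$, we may assume $X=\emptyset$.
Let $F=V(\{f_1,\ldots,f_a\})$.

Starting with empty sets $R$ and $R'$ and empty lists $L_i$ and $L_i'$, we perform two passes.
\begin{itemize}
\item For $i=0,\ldots,a$, do the following.
If $i>0$, then add the end of $f_i$ in $P_1$ to $R$.
While some $q\in Q_2$ has exactly one neighbor $p$ outside of $R$, and $p\notin F$,
append $pq$ to $L_i$, and add $p$ to $R$.
\item For $i=a,\ldots,0$, do the following.
If $i<a$, then add the end of $f_{i+1}$ in $Q_1$ to $R'$.
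While some $p\in P_2$ has exactly one neighbor $q$ outside of $R'$, and $q\notin F$,
prepend $pq$ to $L_i'$, and add $q$ to $R'$.
\end{itemize}
The sequence
$$\sigma':\ L_0,L_0',f_1,L_1,L_1',f_2,\ldots,f_a,L_a,L_a'$$
consists of disjoint edges.
We show that $\sigma'$ is compatible if some ordering $\sigma$ is compatible.

In $\sigma$, give $f_i$ the level $2i-1$,
and give every other edge the level $2i$ if exactly $i$ inner edges precede it.
Let $\lambda(v)$ be the level of the edge that covers $v$.
Define $\lambda'$ in the same way for $\sigma'$.

We claim that $\sigma'$ covers every $p\in P_1$, and that $\lambda'(p)\leq\lambda(p)$.
This is clear for $p\in F$.
Otherwise, let $\lambda(p)=2i$, and let $q\in Q_2$ be the partner of $p$ in $\sigma$.
All other neighbors of $q$ lie in $P_1$.
They are therefore covered by $\sigma$, and precede $p$ there.
By induction along $\sigma$, they lie in $R$ at the end of step $i$ of the first pass.
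Since the loop in that step has ended, $p$ lies in $R$ as well, which proves the claim.
Symmetrically, $\sigma'$ covers every $q\in Q_1$, and $\lambda'(q)\geq\lambda(q)$.

It remains to show that $\sigma'$ is triangular.
Let $p\in P$ and $q\in Q$ be adjacent and covered by different edges of $\sigma'$.
We need that the edge at $p$ comes first.
If $q\in Q_2$ or $p\in P_2$, then this follows directly from the first or the second pass, respectively.
Otherwise, $pq$ is an inner edge distinct from all $f_i$, so $p$ precedes $q$ in $\sigma$, and
$$\lambda'(p)\leq\lambda(p)\leq\lambda(q)\leq\lambda'(q).$$
If $\lambda'(p)<\lambda'(q)$, then we are done.
If equality holds, then the edge at $p$ lies in some $L_i$, and the edge at $q$ lies in $L_i'$.
$\Box$

\bigskip

\noindent The exponent in Theorem \ref{tbip} is unlikely to be independent of $k$.
Related W[P]-hardness results for power domination and zero forcing problems appear in \cite{bg,ghn}.

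\begin{theorem}
Deciding $\gamma(G)\leq k$ for bipartite graphs $G$ is {\rm W[P]}-complete for the parameter $k$.
\end{theorem}
{\it Proof:}
A choice in the proof of Theorem \ref{tbip} is described by $O(k\log\|G\|)$ bits
and checked in polynomial time, so the problem lies in W[P] \cite{fg}.

An instance of {\sc Minimum Axiom Set} consists of a finite set $S$,
{\it rules} $(T,s)$ with $T\subseteq S$ and $s\in S\setminus T$, and a parameter $k$.
A rule $(T,s)$ derives $s$ once all of $T$ is available.
A set $S_0\subseteq S$ is an {\it axiom set} if all of $S$ can be derived from $S_0$ by repeated use of the rules.
Deciding whether there is an axiom set of size at most $k$ is W[P]-complete \cite{adf}.

Let $P$ contain two vertices $s$ and $s'$ for each $s\in S$.
Let $Q$ contain, for each $s\in S$, two vertices with neighborhood $\{s,s'\}$,
and, for each rule $(T,s)$, a vertex with neighborhood $\{s\}\cup\{t,t':t\in T\}$.
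The resulting bipartite graph $G$ has $\nu(G)=|P|$.
We show that $\gamma(G)$ is the smallest size of an axiom set.

Given an axiom set $S_0$, go through $S$ in an order of derivation that starts with $S_0$.
At $s$, first match $s$ to the vertex of the rule that derives it, provided that $s\notin S_0$,
and then match $s'$ to a vertex with neighborhood $\{s,s'\}$.
This is a triangular ordering of a matching of size $|P|-|S_0|$.

Conversely, consider a triangular ordering of a matching $M$,
and let $S_0$ consist of those $s$ for which $M$ misses $s$ or $s'$.
Then $|S_0|\leq |P|-|M|$.
For $s\notin S_0$, let $q\in Q$ lie on the earlier of the two edges covering $s$ and $s'$.
Since $q$ is adjacent to only one of $s$ and $s'$, it is the vertex of a rule $(T,s)$.
For every $t\in T\setminus S_0$, both $t$ and $t'$ are covered by earlier edges.
By induction along the ordering, $s$ can be derived from $S_0$.
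$\Box$

\subsection{General graphs}

We use the Tutte-Berge Formula \cite{lp}:
$\nu(G)$ is the minimum, over all $A\subseteq V(G)$, of $|A|+\sum_K\lfloor |V(K)|/2\rfloor$,
where $K$ ranges over the components of $G-A$.
For a set $Y$ of vertices and edges of $G$,
let $G_Y$ arise from $G$ by deleting the vertices in $Y$ and both ends of every edge in $Y$.

\begin{lemma}\label{ldel}
If $M$ is a matching of size $\nu(G)-k$ in a graph $G$,
then there is a set $Y$ of at most $2k$ vertices and edges
such that $M\cap E(G_Y)$ is a maximum matching of $G_Y$ with at least $\nu(G)-3k$ edges.
\end{lemma}
{\it Proof:}
Let $A$ attain the minimum in the Tutte-Berge Formula.
Let $M$ miss $\alpha$ vertices of $A$, and contain $\beta$ edges inside of $A$.
For a component $K$ of $G-A$, let $S_K$ be the set of its vertices that have no partner in $K$,
and let $s_K=|S_K|$.
Exactly $|A|-\alpha-\beta$ edges of $M$ meet $A$,
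and exactly $(|V(K)|-s_K)/2$ edges of $M$ lie in $K$.
Hence,
$$k=\alpha+\beta+\sum_K\left\lfloor\frac{s_K}{2}\right\rfloor.$$
Put into $Y$ the $\alpha$ missed vertices of $A$ and the $\beta$ edges of $M$ inside of $A$.
Furthermore, for every $K$ with $s_K\geq 2$, select $s_K-1$ vertices of $S_K$.
For each selected vertex, put into $Y$ the edge of $M$ that covers it,
or the vertex itself if there is no such edge.
Since $s_K-1\leq 2\lfloor s_K/2\rfloor$, we have $|Y|\leq 2k$.
Moreover, $M'=M\cap E(G_Y)$ equals $M\setminus Y$, and so $|M'|\geq\nu(G)-3k$.

Let $A'=A\cap V(G_Y)$ and $V_K'=V(K)\cap V(G_Y)$.
The matching $M'$ matches every vertex of $A'$ to a vertex outside of $A'$,
and matches all but at most one vertex of each $V_K'$ within $V_K'$.
Thus, $|M'|=|A'|+\sum_K\lfloor |V_K'|/2\rfloor$.
There are no edges between different sets $V_K'$, so no matching of $G_Y$ is larger.
$\Box$

\begin{theorem}\label{tapx}
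For every fixed $k\geq 0$, there is a deterministic polynomial-time algorithm that, given a graph $G$,
either returns a uniquely restricted matching with at least $\nu(G)-3k$ edges,
or correctly reports that $\gamma(G)>k$.
If a maximum matching of $G$ is given,
then a Las Vegas algorithm does the same in expected time $\tilde{O}(\|G\|^{2k+1})$.
\end{theorem}
{\it Proof:}
For each of the $O(\|G\|^{2k})$ sets $Y$ of at most $2k$ vertices and edges,
we test whether $\nu(G_Y)\geq\nu(G)-3k$ and $\gamma(G_Y)=0$.
If both hold, then we return a uniquely restricted maximum matching of $G_Y$.
It is uniquely restricted in $G$ as well, because $G_Y$ is an induced subgraph.
By Lemma \ref{ldel}, some $Y$ passes the test if $\gamma(G)\leq k$.
The deterministic algorithm uses the test from \cite{prs}.
The Las Vegas algorithm obtains a maximum matching of $G_Y$ from the given one
by at most $4k$ augmentations, and uses Theorem \ref{tfast}.
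$\Box$

\bigskip

\noindent The loss in Lemma \ref{ldel} is largest for components with $s_K=3$.
Our next construction uses such a component to show that the factor $3$ is best possible.
An instance of the NP-complete problem {\sc Set Splitting} \cite{gj}
is a family ${\cal F}$ of nonempty subsets of a finite set $S$.
It is {\it splittable} if $S$ can be colored with two colors
such that each member of ${\cal F}$ receives both colors.

\begin{lemma}\label{lhard}
From an instance $(S,{\cal F})$ of {\sc Set Splitting},
one can construct in polynomial time a graph $G$
such that $\gamma(G)=1$ if the instance is splittable, and $\gamma(G)\geq 3$ otherwise.
\end{lemma}
{\it Proof:}
Throughout the proof, $p$ denotes one of the three $2$-element subsets of $[3]$.
The vertex set of $G$ is the disjoint union of sets $A$, $B$, and $\{x_1,\ldots,x_5\}$.
The set $A$ consists of
\begin{itemize}
\item vertices $a_i$ and $a_i'$ for $i\in [3]$,
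\item a vertex $s^p$ for every $p$ and $s\in S$, and
\item a vertex $F_i^p$ for every $p$, $i\in p$, and $F\in{\cal F}$.
\end{itemize}
The set $B$ consists of
\begin{itemize}
\item two vertices $b_i$ and $b_i'$ with neighborhood $\{a_i,a_i'\}$ for $i\in [3]$,
\item a vertex with neighborhood $\{s^p,a_i,a_i'\}$ for every $p$, $i\in p$, and $s\in S$, and
\item a vertex with neighborhood $\{F_i^p,s^p\}$ for every $p$, $i\in p$, $F\in{\cal F}$, and $s\in F$.
\end{itemize}
The remaining edges of $G$ are the edges $a_iF_i^p$,
the edges $a_ix_i$ for $i\in [3]$,
and the edges of the complete graph $K$ on $x_1,\ldots,x_5$.

The set $A$ can be matched into $B$, and every edge outside of $K$ meets $A$.
Hence, $\nu(G)=|A|+2$.
A uniquely restricted matching $M$ contains at most one edge of $K$.
So, if $M$ misses $\alpha$ vertices of $A$ and contains $\beta$ edges inside of $A$, then
\begin{equation}\label{egap}
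\nu(G)-|M|\geq 1+\alpha+\beta.
\end{equation}
In particular, $\gamma(G)\geq 1$.

First, let the instance be splittable.
For each $p$, take a splitting coloring $c_p:S\to p$.
Let $M$ contain $x_4x_5$, as well as $a_ix_i$ and $a_i'b_i$ for $i\in [3]$.
Match $s^p$ to the vertex with neighborhood $\{s^p,a_i,a_i'\}$, where $i=c_p(s)$.
Match $F_i^p$ to the vertex with neighborhood $\{F_i^p,s^p\}$ for some $s\in F$ with $c_p(s)=i$.
Then $|M|=|A|+1$.
Let $W_i$ consist of $a_i$, $a_i'$, $b_i$,
and of all $s^p$ with $c_p(s)=i$ and all $F_i^p$ together with their partners.
The set $W_i$ has odd size, and $a_ix_i$ is the only edge of $G[V(M)]$ that leaves it.
Hence, every perfect matching of $G[V(M)]$ contains the three edges $a_ix_i$, and thus $x_4x_5$.
In $G[W_i]-a_i$, the edge at $b_i$ is forced,
then the edges at the partners of the $s^p$ are forced,
and then the edges at the partners of the $F_i^p$ are forced.
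So $M$ is uniquely restricted, and $\gamma(G)=1$.

Conversely, let $M$ be uniquely restricted with $\nu(G)-|M|\leq 2$.
By (\ref{egap}), the set $Z$ of the vertices in $A$ without a partner outside of $A$
is empty, a single vertex, or of the form $\{a_i,F_i^p\}$ with $i\in p$.
In each case, there is a pair $p$ such that $Z$ contains no vertex with superscript $p$,
and neither $a_i$ nor $a_i'$ for $i\in p$.
By symmetry, let $p=\{1,2\}$.

For $i\in p$, the partner of $a_i'$ lies in $B$.
The vertices $a_i$ and $a_i'$ have the same neighbors in $B$,
so a partner of $a_i$ in $B$ would give an $M$-alternating cycle of length $4$.
Hence, $a_1x_1,a_2x_2\in M$.

Every vertex $w$ with superscript $p$ has a partner in $B$.
This partner has exactly one neighbor $g(w)$ outside of $\{w,a_1',a_2'\}$,
which is $a_1$, $a_2$, or again a vertex with superscript $p$.
A repetition in the sequence $w,g(w),g(g(w)),\ldots$ would give an $M$-alternating cycle.
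Thus, the sequence ends at some $a_i$ with $i\in p$, and we give $w$ the color $i$.
Inserting the partners yields an $M$-alternating path from $w$ to $a_i$
whose first edge is in $M$, whose last edge is not,
and which avoids $K$ and the other one of $a_1$ and $a_2$.

If some $F_1^p$ had color $2$,
then its path to $a_2$, continued by $a_2x_2x_1a_1F_1^p$, would be an $M$-alternating cycle.
Hence, $F_1^p$ has color $1$, and, by symmetry, $F_2^p$ has color $2$.
Now, $g(F_i^p)$ is a vertex $s^p$ with $s\in F$ that has the same color as $F_i^p$.
Therefore, giving each $s\in S$ the color of $s^p$ splits every member of ${\cal F}$.
$\Box$

\begin{corollary}
Let $k$ and $\ell$ be fixed integers with $0\leq k\leq\ell$.
Distinguishing the graphs $G$ with $\gamma(G)\leq k$ from those with $\gamma(G)>\ell$
is possible in polynomial time if $\ell\geq 3k$, and is NP-hard if $\ell<3k$.
In particular, deciding $\gamma(G)\leq k$ is NP-complete for every $k\geq 1$.
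\end{corollary}
{\it Proof:}
The case $\ell\geq 3k$ follows from Theorem \ref{tapx}.
If $\ell<3k$, then take $k$ disjoint copies of the graph in Lemma \ref{lhard}.
Since $\gamma$ is additive over components,
their union has $\gamma=k$ for splittable instances, and $\gamma\geq 3k>\ell$ otherwise.
Membership in NP follows from Theorem \ref{tgkt}.
$\Box$

\section{Every almost maximum matching is uniquely restricted}\label{sec4}

The second problem solved in \cite{prs} stays tractable at every distance from the matching number.
The proof adapts the standard device of joining two copies of a graph by a matching.

\begin{theorem}\label{tevery}
For a given graph $G$, one can find in polynomial time
a largest matching that is not uniquely restricted, or determine that there is none.
\end{theorem}
{\it Proof:}
For an edge $e=uv$ of $G$, let $G_e$ arise from the disjoint union of $G-e$ and a copy of $G-\{u,v\}$
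by joining every vertex $w\notin\{u,v\}$ to its copy.
Give these new edges weight $1$, and all other edges weight $0$.

Consider a perfect matching of $G_e$ of weight $j$,
and let $X$ be the set of the $|V(G)|-j$ vertices of $G$ that are not matched to their copies.
The matching consists of the $j$ new edges,
a perfect matching of $G[X]-e$, and a copy of a perfect matching of $G[X\setminus\{u,v\}]$.
Hence, $G[X]$ has one perfect matching that avoids $e$ and one that contains $e$.
Conversely, if two distinct matchings cover the same set $X$, and $e$ lies in only one of them,
then they give a perfect matching of $G_e$ of weight $|V(G)|-|X|$ in this way.
It therefore suffices to compute a perfect matching of minimum weight in every $G_e$ that has one,
which takes polynomial time \cite{lp}.
$\Box$

\begin{corollary}
Given a graph $G$ and an integer $k$,
one can decide in polynomial time
whether all matchings in $G$ with at least $\nu(G)-k$ edges are uniquely restricted.
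\end{corollary}

\end{document}
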